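\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}

\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\sref}[1]{section~\ref{#1}}
\newcommand{\tref}[1]{table~\ref{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sensitivity of a spherical gravitational wave detector made
omnidirectional with a single amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one resonant transducer and one amplifier can give a
spherical gravitational wave detector the same burst sensitivity for
every direction and polarization, in the presence of thermal noise.
The five quadrupolar modes are coupled equally to the transducer and
their frequencies are split in proportion to the zeros of the fifth
Hermite polynomial. In the narrow-band, high-$Q$ model the isotropy is
exact and the noise temperature has a closed form. We also derive a
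lower limit that holds for any number of amplifiers and the same total
transducer mass. One amplifier reaches it within a factor
$(1+5Q_t/Q_s)^{1/2}$, where $Q_t$ and $Q_s$ are the quality factors of
transducer and sphere. With the parameters of the MiniGRAIL run at
5~K and an assumed $Q_s=2\cdot10^6$, we calculate a noise temperature
of 5.0~mK over the whole sky, against a limit of 4.1~mK. That run
reported about 50~mK for one favourable direction. Our results are
theoretical, and no new measurement is presented.
\end{abstract}

\maketitle

\section{INTRODUCTION}

An elastic sphere absorbs the same energy from a gravitational wave
(GW) whatever its direction and polarization. To use this property, the
read-out must see all five quadrupolar modes equally well. The known
solutions have five or six transducers, each with its own amplifier
\cite{Merkowitz95,Zhou95,Lobo96,Stevenson97}. The standard one is the
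truncated icosahedral (TI) layout \cite{Merkowitz95}, on which the
latest design study of the Schenberg antenna is still based
\cite{Liccardo23}. The complete model of MiniGRAIL \cite{Gottardi07}
gives anisotropic patterns for one and three transducers, and states
that fewer than five cannot be isotropic.

Gottardi {\it et al.} \cite{MiniGRAIL} operated MiniGRAIL at 5~K and
characterized a single read-out channel. They measured a peak strain
sensitivity of $1.5\cdot10^{-20}\,{\rm Hz}^{-1/2}$, a sensitivity of
$5\cdot10^{-20}\,{\rm Hz}^{-1/2}$ over 30~Hz, and a burst noise
temperature $T_N\sim50$~mK. These figures refer to one nearly optimal
direction. The peak sensitivity was limited by the thermal noise of
the transducer.

Here we show that a single channel can cover the whole sky uniformly,
with almost the best sensitivity allowed to any number of channels. We
give a family of detectors with one amplifier for which $T_N$ is
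independent of direction and polarization. Its simplest member
satisfies
\begin{equation}\label{main}
T_N\le T_n+\theta\sqrt{1+5Q_t/Q_s},\qquad
\theta=\frac{\omega_0T}{g}\sqrt{\frac{5}{Q_sQ_t}}.
\end{equation}
Here $T$ is the thermodynamic temperature, $T_n$ the amplifier noise
temperature, $\omega_0$ the mean angular frequency of the modes and
$g$ the coupling rate fixed by the transducer mass. We prove that no
passive resonant read-out with the same total mass and quality factors
can stay below $T_n+\theta$ over the sky, up to a relative correction
$T_n/T$.

Several ingredients are known. Price \cite{Price87} showed that a
lossless instrument reaches the amplifier limit of Giffard
\cite{Giffard76} whatever its matching network. For a sphere without
thermal noise, isotropy then follows as soon as every mode is visible.
Thermal noise destroys this argument, and $\theta\simeq40\,T_n$ for
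MiniGRAIL at 5~K. It is known in optomechanics that splitting
degenerate modes makes them accessible to a single channel, for
cooling \cite{Genes08,Sommer19,Darvishi26} and for state estimation
\cite{Kohler20}. The frequencies we use are the electrostatic
equilibrium of Stieltjes \cite{Szego}, and the associated matrix is of
Calogero--Moser type \cite{Calogero77}. Tuning the electrical mode to
the mechanical ones was demonstrated on AURIGA \cite{Baggio05}. To our
knowledge, the exact isotropy with thermal noise and its comparison
with the multichannel limit are new.

The model is set up in \sref{overview}. In sections \ref{spectrum} and
\ref{isotropic} we derive the isotropic detector. Sections \ref{limit}
and \ref{arbitrary} establish how close it is to optimal, and
\sref{finiteQ} bounds the corrections to the high-$Q$ limit. In
\sref{strain} we apply the results to MiniGRAIL.

\section{SYSTEM OVERVIEW}
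\label{overview}

\subsection{Sphere and mechanical transducer}

We use the usual narrow-band description, which neglects terms of the
order of the bandwidth over $\omega_0$. Each mode has a complex
amplitude $a_j$ in the frame rotating at $\omega_0$, normalized so
that its energy is $k_B|a_j|^2$. Modes $j=1,\dots,5$ are the
quadrupolar modes of a sphere of mass $m_S$ and radius $R_S$. Their
angular frequencies are $\omega_0+\delta_j$, and their patterns are
real orthonormal spherical harmonics $Y_j$ of degree two.

Mode 6 is a radial resonator of mass $m$, tuned to $\omega_0$ and
placed at $\mathbf n$. It couples to mode $j$ at the rate
$g_j=\frac12\omega_0\alpha Y_j(\mathbf n)\sqrt{m/m_S}$, where $\alpha$
is the radial eigenfunction at the surface \cite{Merkowitz95}. By the
addition theorem,
\begin{equation}\label{g}
g^2\equiv\sum_{j=1}^5g_j^2=\frac{5\alpha^2\omega_0^2}{16\pi}\,
\frac{m}{m_S}
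\end{equation}
at every position. With several resonators, the sum of all squared
couplings is given by \eref{g} with $m$ equal to their total mass.

A mode with quality factor $Q_j$ is heated at the rate
$D_j=\omega_0T/Q_j$. We write $D_t=D_6$ and
$D_\Sigma=D_1+\dots+D_5$. When the five modes of the sphere have the
same quality factor $Q_s$, we write $D_\Sigma=5D_s$.

\subsection{The read-out system}

We consider two read-outs, labelled by the total number $M$ of modes.
For $M=6$ the amplifier senses the resonator directly. For $M=7$ it
senses an electrical mode tuned to $\omega_0$, with heating rate
$D_e=D_7$. In a capacitive transducer of capacitance $C_t$ and bias
field $\mathcal E$, modes 6 and 7 are coupled at the rate
\begin{equation}\label{bE}
b=\tfrac12\mathcal E\sqrt{C_t/m}.
\end{equation}

The amplifier has uncorrelated back-action and additive noise, as in
\cite{Gottardi07}. Their one-sided spectra $S_v$ and $S_i$ define
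$T_n=\sqrt{S_vS_i}/2k_B$ and $R_n=\sqrt{S_v/S_i}$. We set
$\kappa=R_n/2L$, where $L$ is the inductance, or the mass, of the mode
that is read. Noiseless feedback does not change the signal-to-noise
ratio and is omitted.

For any number of modes and amplifiers, the equations of motion and
the outputs $y$ are
\begin{align}
\dot a&=-(iH+\tfrac12\Gamma)a+\xi+\sqrt{T_n}\,C\zeta_1+f\delta(t),
\label{motion}\\
y&=C^\dagger a+\sqrt{T_n}\,\zeta_2 .\nonumber
\end{align}
The Hermitian matrix $H$ contains the detunings and the couplings, and
$\Gamma=\diag(\omega_0/Q_j)$. The noises $\xi,\zeta_1,\zeta_2$ are
white and independent, with spectral matrices $D=T\Gamma$, $1$ and
$1$. The matrix $C$ has one column per amplifier. With one amplifier,
$C=\sqrt\kappa\,e$, where $e$ is the unit vector of mode $M$.

\subsection{Burst noise temperature}

As in \cite{Gottardi07}, a burst is a signal whose spectrum is flat
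over the detection band. It appears in \eref{motion} as a vector $f$
with components only on the sphere. It deposits the energy
\begin{equation}\label{energy}
E=k_B|f|^2=\tfrac18m_S\chi^2R_S^2\omega_0^4
\left(|\tilde h_+|^2+|\tilde h_\times|^2\right),
\end{equation}
where $\chi R_S$ is the effective length of the modes.

Let $Z=-i\omega+iH+\Gamma/2$, with $\omega$ measured from $\omega_0$.
The transfer matrix and the output noise spectrum are
\begin{equation}\label{GS}
G=C^\dagger Z^{-1},\qquad S=G(D+T_nCC^\dagger)G^\dagger+T_n.
\end{equation}
The matched filter gives the signal-to-noise ratio
$\rho^2=2f^\dagger Jf$. The noise temperature $E/k_B\rho^2$ is
therefore
\begin{equation}\label{TN}
T_N(f)=\frac{|f|^2}{2f^\dagger Jf},\qquad
J=\int\frac{d\omega}{2\pi}\,G^\dagger S^{-1}G .
\end{equation}
The detector is omnidirectional if the sphere block $J_s$ of $J$ is a
multiple of the identity. We denote by $\langle\cdot\rangle$ the
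average over direction and polarization angle. Rotations act
irreducibly on the five modes, so the average of $ff^\dagger$ is
$|f|^2/5$ times the identity on them. Hence
\begin{equation}\label{average}
\langle1/T_N\rangle=\tfrac25\tr J_s .
\end{equation}

The {\it high-$Q$ limit} consists in dropping $\Gamma$ from $Z$ while
keeping the thermal noise $D$. Only the ratios $T/Q_j$ then matter. We
use it in sections \ref{spectrum}, \ref{isotropic} and
\ref{arbitrary}.

\section{RESULTS}

\subsection{Noise spectrum and optimal filter}
\label{spectrum}

Take one amplifier and a real matrix $H$. Define $\Pi=ee^T$,
$\mu=\kappa/T_n$ and $N=D+\mu T_n^2\Pi$. After dividing the output by
$\sqrt\kappa$ we have $G=e^TZ^{-1}$ and $S=GNG^\dagger+1/\mu$.

Suppose that a Hermitian matrix $P$ solves the Riccati equation of the
Kalman filter,
\begin{equation}\label{riccati}
-i[H,P]+N-\mu P\Pi P=0,
\end{equation}
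and that $A=-iH-\mu P\Pi$ is stable, meaning that its eigenvalues have
negative real parts. We claim that
\begin{equation}\label{JP}
J=(2R)^{-1},\qquad R=\re P,
\end{equation}
where the real part is taken entry by entry.

To see this, write \eref{riccati} as $ZP+PZ^\dagger=N-\mu P\Pi P$.
Multiplying by $G$ on the left and by $G^\dagger$ on the right gives
\begin{equation}\label{factor}
S=|1+\mu GPe|^2/\mu .
\end{equation}
Also, $G(-i\omega-A)=(1+\mu GPe)e^T$. By Parseval's identity,
\begin{equation}\label{gram}
J=\mu\int_0^\infty e^{A^\dagger t}\,\Pi\,e^{At}\,dt .
\end{equation}
Thus $J$ is the unique solution of $A^\dagger J+JA+\mu\Pi=0$.

Next, \eref{riccati} can be written as
\begin{equation}\label{lyapP}
AP+PA^\dagger+N+\mu P\Pi P=0,
\end{equation}
which shows that $P>0$. Then $W=P+\bar P=2R$ is positive too.
Subtracting from \eref{riccati} its complex conjugate gives
$AW+WA^\dagger+\mu W\Pi W=0$. Multiplying on both sides by $W^{-1}$
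shows that $W^{-1}$ solves the equation for $J$. This proves
\eref{JP}.

\subsection{Noise temperature of the coupled oscillators}
\label{isotropic}

By \eref{JP}, it is enough to find a detector for which $\re P$ is
diagonal and constant on the sphere. The imaginary part of $P$ is
free, and this is what makes a solution possible.

Fix the transducer mass, hence $g$, and choose any number $x>0$. Set
\begin{equation}
\nu=\begin{cases}2+x,&M=6,\\ 2,&M=7,\end{cases}
\qquad \sigma=\frac{D_\Sigma}{\nu g^2}.
\end{equation}
We choose the couplings, the mode frequencies and the amplifier
matching so that
\begin{gather}
g_j^2=g^2\frac{D_j}{D_\Sigma},\qquad \kappa=\frac{xT_n}{\sigma},
\label{design1}\\
\delta_j=\nu\sum_{l\ne j}\frac{g_l^2}{\delta_j-\delta_l}.
\label{design2}
\end{gather}
For $M=7$ we also choose the bias field so that
\begin{equation}\label{design3}
b^2=\frac{2g^2}{2+x}\left(1+\frac{D_t}{D_\Sigma}\right).
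\end{equation}

Equation (\ref{design2}) is the condition for a stationary point of
\begin{equation*}
\tfrac12\sum_jg_j^2\delta_j^2
-\nu\sum_{j<l}g_j^2g_l^2\ln|\delta_j-\delta_l| .
\end{equation*}
For each ordering of the $\delta_j$ this function is strictly convex,
and it diverges at the boundary and at infinity. There is therefore
exactly one solution for each ordering.

The solution is explicit when the five quality factors are equal. The
polynomial ${\rm He}_5(z)=z^5-10z^3+15z$ satisfies
${\rm He}_5''=z\,{\rm He}_5'$ at its zeros $z_j$. This says that
$2\sum_{l\ne j}(z_j-z_l)^{-1}=z_j$, so
\begin{equation}\label{hermite}
g_j^2=\frac{g^2}{5},\quad \delta_j=g\sqrt{\frac{\nu}{10}}\,z_j,\quad
z_j=0,\ \pm\sqrt{5\pm\sqrt{10}}.
\end{equation}

Our main result is the following. {\it Under the conditions
(\ref{design1})--(\ref{design3}), every burst has the same noise
temperature, given by}
\begin{equation}\label{result}
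T_N^2=(1+w)\,T_n^2+\Bigl(1+\frac1w\Bigr)(1+\epsilon)\,\theta^2,
\end{equation}
{\it where $w=x(2+x)$, $\theta=\sqrt{D_\Sigma D_t}/g$ and}
\begin{equation}\label{eps}
\epsilon=\begin{cases}
\dfrac{2D_\Sigma}{(2+x)D_t},&M=6,\\[3mm]
\dfrac{D_\Sigma+(1+x/2)D_e}{D_t},&M=7.
\end{cases}
\end{equation}

We prove this by exhibiting $P$. Let $\Theta$ be the real
antisymmetric matrix whose nonzero entries above the diagonal are
\begin{equation}
\Theta_{jl}=\frac{\nu g_jg_l}{\delta_j-\delta_l},\qquad
\Theta_{j6}=g_j,\qquad \Theta_{67}=b,
\end{equation}
for $j<l\le5$. The last entry is absent for $M=6$, in which case we
put $b=0$ below. With positive numbers $p$ and $q$ to be determined,
we take
\begin{equation}\label{ansatz}
P=\diag(p,\dots,p,q)+i\sigma\Theta .
\end{equation}

The vectors $He$ and $\Theta e$ coincide, and we call them $c$. Then
$Pe=qe+i\sigma c$. Since $\mu\sigma=x$, the imaginary and real parts
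of \eref{riccati} are
\begin{gather}
(p-q-xq)(ce^T-ec^T)=0,\label{imag}\\
\sigma[H,\Theta]+D-x\sigma cc^T-\mu(q^2-T_n^2)\Pi=0.\label{real}
\end{gather}
The first holds for $p=(1+x)q$. The commutator is symmetric. For
$j,l\le5$ with $j\ne l$, its entries are
\begin{align*}
[H,\Theta]_{jl}&=(\nu-2)g_jg_l, & [H,\Theta]_{jj}&=-2g_j^2,\\
[H,\Theta]_{66}&=2g^2-2b^2, & [H,\Theta]_{77}&=2b^2,\\
[H,\Theta]_{j7}&=0, & [H,\Theta]_{67}&=0,
\end{align*}
together with
\begin{equation*}
[H,\Theta]_{j6}=g_j\Bigl(\delta_j-\nu\sum_{l\ne j}
\frac{g_l^2}{\delta_j-\delta_l}\Bigr),
\end{equation*}
which vanishes by \eref{design2}.

In both read-outs, the sphere block of $xcc^T$ has entries
$(\nu-2)g_jg_l$. The sphere block of \eref{real} therefore reduces to
$\nu\sigma g_j^2=D_j$, which is \eref{design1}. For $M=7$, the $(6,6)$
entry reads $(2+x)\sigma b^2=D_\Sigma+D_t$, which is \eref{design3}.
The only remaining entry is $(M,M)$, and it fixes $q$:
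\begin{equation}\label{q}
q^2=T_n^2+\frac{\sigma}{x}\left(D_M+2\sigma|c|^2\right).
\end{equation}

It remains to check stability. With $R=\diag(p,\dots,p,q)$ we find
\begin{equation}\label{B}
R^{-1/2}AR^{1/2}=-iH'-\mu q\Pi,
\end{equation}
where $H'$ is $H$ with its last row and column multiplied by
$\sqrt{1+x}$. Since $H'$ is symmetric, an eigenvector whose eigenvalue
has nonnegative real part must vanish on mode $M$. For $M=7$, the last
row then makes it vanish on mode 6 as well. It is thus an eigenvector
of $\diag(\delta_j)$ orthogonal to $(g_1,\dots,g_5)$. This is
impossible, because the $\delta_j$ are distinct and no $g_j$ is zero.

We can now apply \eref{JP}. It gives $J_s=1/2p$, that is
$T_N=p=(1+x)q$ for every $f$. Inserting \eref{q}, with
$(1+x)^2=1+w$, yields Eqs.~(\ref{result}) and (\ref{eps}) and
completes the proof.

For $M=6$ we have $\epsilon<\epsilon_0\equiv D_\Sigma/D_t$. The choice
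$w=\theta\sqrt{1+\epsilon_0}/T_n$ then gives
$T_N\le T_n+\theta\sqrt{1+\epsilon_0}$. For equal quality factors this
is \eref{main}.

The proof applies to any number of signal modes. In particular it
applies to the TI layout, which separates into five one-mode antennas
with coupling $g/\sqrt5$ \cite{Merkowitz95}. For that layout,
\eref{result} holds with the same $\theta$, and with $D_\Sigma$
replaced by $D_s$ in \eref{eps}. Within this family of designs, the
change in $\epsilon$ is the whole cost of going from six amplifiers to
one.

The identity $J_s=1/2p$ also says that the five whitened impulse
responses are orthogonal and have equal norms. At the arrival time of
the burst, five matched filters applied to the single output give
uncorrelated estimates of the five amplitudes with equal variance, as
the mode channels of the TI layout do.

\subsection{Limit for any number of amplifiers}
\label{limit}

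We now allow any splitting of the modes and any number of resonators,
with total mass $m$ and quality factor $Q_t$. They may be followed by
any passive network of further modes, reciprocal or not, and by any
number of amplifiers. We require only that the sphere couples to
nothing but the resonators, that its five modes have quality factor
$Q_s$, and that $T>T_n$. The high-$Q$ limit is not taken. {\it Every
such detector satisfies}
\begin{equation}\label{lower}
\langle1/T_N\rangle^{-1}\ge T_n+\tau\theta,\qquad \tau=1-T_n/T .
\end{equation}
In particular, $T_N$ is at least this large for some direction and
polarization.

Let $K=GC$. Since $K+K^\dagger=G\Gamma G^\dagger$, \eref{GS} splits as
$S=S_1+S_2$, with
\begin{equation}
S_1=\tau GDG^\dagger,\qquad S_2=T_n(1+K)(1+K)^\dagger .
\end{equation}
Choose the sphere modes so that they diagonalize the sphere block of
$H$, and let $f$ be the unit vector of mode $j$. Here $g_j^2$ denotes
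the sum of its squared couplings to all the resonators. Put
$u=S^{-1}Gf$ and
\begin{equation}
I_n=\int\frac{d\omega}{2\pi}\,u^\dagger S_nu,\qquad n=1,2,
\end{equation}
so that $J_{jj}=I_1+I_2=\int u^\dagger Gf\,d\omega/2\pi$. We bound the
two terms separately.

For the amplifier term, we use
$(1+K)^{-1}Gf=C^\dagger(Z+CC^\dagger)^{-1}f$. This is the Fourier
transform of $C^\dagger a(t)$, where
$\dot a=-(iH+\Gamma/2+CC^\dagger)a$ and $a(0)=f$. Because
$d|a|^2/dt\le-2|C^\dagger a|^2$, its squared norm is at most $1/2$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{I2}
I_2\ge2T_nJ_{jj}^2 .
\end{equation}

For the thermal term, let $v=G^\dagger u$, so that $Z^\dagger v=Cu$.
No amplifier acts on the sphere, so row $j$ of this equation has zero
right-hand side. It implies $|\omega-\delta_j|\,|v_j|\le g_j|v_t|$,
where $v_t$ collects the resonator components. If $g_j=0$, then
$J_{jj}=0$. Otherwise
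\begin{equation}
u^\dagger S_1u\ge\tau|v_j|^2
\left[D_s+D_t(\omega-\delta_j)^2/g_j^2\right].
\end{equation}
The reciprocal of the bracket, integrated over $d\omega/2\pi$, equals
$g_j/(2\sqrt{D_sD_t})$. Since $u^\dagger Gf=\bar v_j$, a second use of
the Cauchy--Schwarz inequality gives
\begin{equation}\label{I1}
I_1\ge2\tau J_{jj}^2\sqrt{D_sD_t}/g_j .
\end{equation}

Adding Eqs.~(\ref{I2}) and (\ref{I1}), we obtain
\begin{equation}
2J_{jj}\le\frac{g_j}{T_ng_j+\tau\sqrt{D_sD_t}} .
\end{equation}
The right-hand side is concave in $g_j^2$, and $\sum_jg_j^2=g^2$. Its
mean over $j$ is therefore largest at $g_j^2=g^2/5$. With
\eref{average}, this proves \eref{lower}.

In the high-$Q$ limit $\tau=1$. Equations (\ref{main}) and
(\ref{lower}) then determine the best all-sky noise temperature within
the factor $(1+5Q_t/Q_s)^{1/2}$. When the transducer is much lossier
than the sphere, additional amplifiers bring almost nothing at fixed
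total mass.

\subsection{Arbitrary mode splitting}
\label{arbitrary}

We next ask what happens when the tuning conditions are not met. Take
$M=6$ and equal $Q_s$, with any $\kappa>0$, any nonzero $g_j$ and any
distinct $\delta_j$, measured from the resonator frequency. The
eigenvector argument after \eref{B} shows that the system is
observable. Hence \eref{riccati} has a solution with $A$ stable
\cite{Kalman61}, and $A_0=-iH-\kappa\Pi$ is stable too.

Let $X$ solve $A_0X+XA_0^\dagger+D=0$. The matrix $\Delta=P-T_n$
satisfies
\begin{align*}
A_0\Delta+\Delta A_0^\dagger+D-\mu\Delta\Pi\Delta&=0,\\
A\Delta+\Delta A^\dagger+D+\mu\Delta\Pi\Delta&=0 .
\end{align*}
The first equation gives $\Delta\le X$ and the second gives
$\Delta\ge0$. The first then shows that $\Delta=X+O(D^2)$. For a unit
vector $f$ we have $1/(f^\dagger R^{-1}f)\le f^\dagger Rf$, so
\begin{equation}\label{upper}
T_N(f)\le T_n+f^\dagger(\re X)f,
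\end{equation}
with equality to first order in $D$.

The matrix $X$ is explicit. Write $X_{j6}=g_j(u_j+is_j)$, with $u_j$
and $s_j$ real. The diagonal and sphere entries of the equation for
$X$ give
\begin{gather}
s_j=\frac{D_s}{2g_j^2},\qquad X_{66}=\frac{5D_s+D_t}{2\kappa},\\
X_{jl}=g_jg_l\,\frac{u_j-u_l+i(s_j+s_l)}{\delta_j-\delta_l}
\quad(j\ne l).
\end{gather}
The $(j,6)$ entry reads
$\sum_{l\le5}X_{jl}g_l=g_jX_{66}+(\delta_j-i\kappa)X_{j6}$. Its
imaginary and real parts give
\begin{gather}
u_j=\frac{s_j\Lambda_j}{\kappa},\qquad
\Lambda_j=\delta_j-\sum_{l\ne j}
\frac{g_j^2+g_l^2}{\delta_j-\delta_l},\\
X_{jj}=X_{66}+\kappa s_j+\delta_ju_j
-\sum_{l\ne j}g_l^2\,\frac{u_j-u_l}{\delta_j-\delta_l}.
\end{gather}
With \eref{upper}, these formulas give an all-sky guarantee for an
imperfectly tuned sphere, at any temperature.

Summing over $j$, we find to first order in $D$
\begin{equation}\label{trace}
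\langle T_N\rangle-T_n=\frac{5D_s+D_t}{2\kappa}
+\frac{D_s}{10}\sum_{j=1}^5\frac{\kappa+\Lambda_j^2/\kappa}{g_j^2}.
\end{equation}
Trace formulas of this kind occur in the theory of systems with a
single damper \cite{Veselic90}. Since $\sum_jg_j^{-2}\ge25/g^2$, the
right-hand side is at least $\theta\sqrt{1+5Q_t/Q_s}$. Equality
requires $g_j^2=g^2/5$, $\Lambda_j=0$ and
$\kappa=g\sqrt{1+D_t/5D_s}$. This is the detector of \eref{hermite} in
the limit $x\to0$.

Thus, for $M=6$ and to first order in the thermal noise, the Hermite
splitting is the unique optimum and the coefficient in \eref{main}
cannot be lowered. We do not claim exact optimality beyond this order.
There the gap is controlled by \eref{lower}.

\subsection{Finite quality factors}
\label{finiteQ}

We now restore $\Gamma$ in $Z$ for the detectors of
\sref{isotropic}. Let $P$, $A$, $R$ and $J_0=(2R)^{-1}$ keep their
high-$Q$ values, and let
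\begin{equation}
\eta=2\sqrt{Q_{\max}/Q_{\min}}\;p/T,
\end{equation}
where the extremes are taken over the $M$ modes. For $\eta<1$ we show
that
\begin{equation}\label{error}
(1-\eta-2p/T)\,J_0\le J\le(1+\eta)\,J_0 .
\end{equation}

Put $N'=N+(\Gamma P+P\Gamma)/2$ and $A'=A-\Gamma/2$. Then
$ZP+PZ^\dagger=N'-\mu P\Pi P$, and $A'$ is stable by \eref{B}. The
derivation of \eref{gram} therefore applies to the damped detector
with noise $N'$. Its matrix $J'$ is given by \eref{gram} with $A'$ in
place of $A$.

Since $0<P\le2R\le2p$ and $N\ge T\Gamma$, we have
$(1-\eta)N\le N'\le(1+\eta)N$. The two output spectra obey the same
inequalities, so $(1-\eta)J'\le J\le(1+\eta)J'$.

To compare $J'$ with $J_0$, let $B=R^{-1/2}A'R^{1/2}$. Subtracting the
Lyapunov equations for $J_0$ and $J'$ gives
\begin{equation*}
J_0-J'=\tfrac12R^{-1/2}UR^{-1/2},\quad
U=\int_0^\infty e^{B^\dagger t}\Gamma e^{Bt}dt\ge0 .
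\end{equation*}
By \eref{B}, $B^T=B$, and so
\begin{equation*}
\bar U=R^{-1/2}\int_0^\infty e^{A't}R\Gamma e^{A'^\dagger t}dt\;R^{-1/2}.
\end{equation*}
Now $R\Gamma\le pN'/[(1-\eta)T]$. Equation (\ref{lyapP}) holds with
$A'$ and $N'$, and gives
$\int_0^\infty e^{A't}N'e^{A'^\dagger t}dt\le P\le2R$. Hence
$U\le2p/[(1-\eta)T]$, and \eref{error} follows.

\subsection{Mode tuning and strain sensitivity}
\label{strain}

The tuning conditions concern the sphere block of $H$, which can be
adjusted with added masses. To first order, a mass $\delta m$ at
$\mathbf n$ changes $H_{jl}$ by
$-\omega_0\,\delta m\,\Psi_j\cdot\Psi_l/2m_S$, where
$\Psi_j=\alpha Y_j\mathbf n+\beta\nabla Y_j$. On the unit sphere,
\begin{equation}
\Psi_j\cdot\Psi_l=\left(\alpha^2+6\beta^2+\tfrac12\beta^2\nabla^2\right)
Y_jY_l .
\end{equation}
The fifteen products $Y_jY_l$ form a basis of the harmonics of degrees
0, 2 and 4. On these, the operator in brackets has the eigenvalues
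$\alpha^2+6\beta^2$, $\alpha^2+3\beta^2$ and $\alpha^2-4\beta^2$. None
vanishes, since the eigenfunctions of \cite{Liccardo23} give
$|\beta/\alpha|\simeq0.22$ for CuAl6\%. The fifteen functions
$\Psi_j\cdot\Psi_l$ are then independent, so every real symmetric
correction can be produced to first order. A uniform load shifts only
$\omega_0$, and can be added to make all the masses positive.

We now take from \cite{MiniGRAIL} the values $m_S=1300$~kg,
$R_S=0.34$~m, $\omega_0/2\pi=2980$~Hz, $m=0.205$~kg, $C_t=1.17$~nF and
$T_n=100\,\mu$K. We also take the electrical quality factor
$Q_e=1.8\cdot10^5$, and $Q_t=3\cdot10^4$, which was measured at 77~K.
We assume $Q_s=2\cdot10^6$, $\alpha=2.88$ and $\chi=0.60$, the values
for the Schenberg sphere, which is made of the same alloy
\cite{Liccardo23}. At 5~K these give $g=214\,{\rm s}^{-1}$,
$D_s=0.0468$~K/s, $D_t=3.12$~K/s, $D_e=0.520$~K/s and
$\theta=4.00$~mK.

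The resulting noise temperatures are listed in \tref{table}. With the
electrical losses included, one amplifier gives 5.05~mK in every
direction. The corresponding TI design with six amplifiers gives
4.94~mK. By \eref{error}, finite damping changes the one-amplifier
entries by at most about 2\%.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{l c c}
\hline
$T$ & 5 K & 50 mK\\
$T_n$ & $100\,\mu$K & $10\,\mu$K\\ \hline
Limit, any read-out & 4.10 mK & $50.0\,\mu$K\\
One amplifier, $M=6$ & 4.14 mK (5.5) & $50.9\,\mu$K (1.25)\\
One amplifier, $M=7$ & 5.05 mK (2) & $56.8\,\mu$K (1)\\
Six amplifiers, TI & 4.94 mK (2) & $55.7\,\mu$K (1)\\ \hline
\end{tabular}
\caption{All-sky burst noise temperatures in the high-$Q$ limit, from
Eqs.~(\ref{result}) and (\ref{lower}), with $x$ in parentheses. The
total resonator mass is 0.205~kg in every row. The last two rows
include the electrical losses. The last column assumes the same
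quality factors and the $70\hbar$ SQUID considered in
\cite{MiniGRAIL}.}
\label{table}
\end{center}
\end{table}

For $M=7$, the splitting does not depend on the temperature. The five
modes must lie at $0$, $\pm20.6$ and $\pm43.4$~Hz from the centre. For
comparison, the Schenberg modes are naturally spread over 68~Hz
\cite{Liccardo23}. One kilogram shifts a mode by up to about 4~Hz, so
we estimate that the tuning would involve tens of kilograms.

At 5~K and $x=2$ the read-out needs $\kappa=78\,{\rm s}^{-1}$ and
$b=572\,{\rm s}^{-1}$. By \eref{bE}, the latter corresponds to about
300~V across the $20\,\mu$m gap. This is below the 500~V that such
gaps sustained in \cite{MiniGRAIL}. The electrical mode, which was at
8120~Hz in that run, must be brought to 2980~Hz.

We finally convert to strain. By \eref{energy}, $T_N=5.05$~mK
corresponds to $\rho=1$ for
$\tilde h=2.9\cdot10^{-22}\,{\rm Hz}^{-1}$. Equivalently, the
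one-sided strain noise $S_h$ satisfies
\begin{equation}\label{integral}
\int\frac{d\omega}{2\pi S_h}=\frac{1}{4\tilde h^2}
=3.0\cdot10^{42}\,{\rm Hz}^2
\end{equation}
for every direction and polarization. A detector that kept the
measured peak value $1.5\cdot10^{-20}\,{\rm Hz}^{-1/2}$ across the
whole 30~Hz band would give $1.3\cdot10^{41}\,{\rm Hz}^2$.

At $\omega=0$, the response $G$ is dominated by the null vector of
$H$. This vector involves only the central mode of the sphere and the
electrical mode, with squared amplitudes in the ratio $b^2:g^2/5$. The
noise referred to the central mode is therefore
\begin{equation*}
D_0=D_s+\frac{g^2}{5b^2}(D_e+\kappa T_n)=0.0615\ {\rm K/s}.
\end{equation*}
The sky-averaged strain sensitivity at 2980~Hz is then
\begin{equation}\label{peak}
\langle S_h^{-1}\rangle^{-1/2}
=\frac{\sqrt{80k_BD_0/m_S}}{\chi R_S\omega_0^2}
=3.2\cdot10^{-21}\,{\rm Hz}^{-1/2}.
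\end{equation}
Reference \cite{Gottardi07} quotes $\chi=0.327$. With that value,
Eqs.~(\ref{integral}) and (\ref{peak}) become
$0.9\cdot10^{42}\,{\rm Hz}^2$ and $5.9\cdot10^{-21}\,{\rm Hz}^{-1/2}$.
The noise temperatures do not depend on $\chi$.

These comparisons set a calculation against a measurement. The gain in
level relies on the tuned electrical mode, on the absence of excess
noise, and on the quality factors being preserved by the tuning. The
mode splitting is what extends that level to the whole sky with one
amplifier.

\section{CONCLUSIONS}

We have shown that a spherical detector with one resonant transducer
and one amplifier can be exactly omnidirectional for bursts, in the
narrow-band, high-$Q$ model with thermal and amplifier noise. For
equal quality factors the modes must be placed at scaled Hermite
zeros, and the construction extends to unequal ones. In its simplest
form the detector is within a factor $(1+5Q_t/Q_s)^{1/2}$ of the limit
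for any number of amplifiers and the same transducer mass. For the
MiniGRAIL transducer and SQUID at 5~K we calculate 5.0~mK over the
whole sky, ten times lower than the value reported for one direction.

The isotropy holds for signals that cover the detection band. At any
single frequency, one output still senses only one combination of the
modes. We have not studied the reconstruction of the source direction
when the arrival time is unknown. The design does not make a small
sphere competitive with present interferometers \cite{Liccardo23}, and
the predicted sensitivity remains to be tested experimentally.

\end{document}
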